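# Continuity of Straightening on Parabolic Towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Straightening of polynomial-like maps of degree at least three can be discontinuous at parabolic maps. We study its enhancement to towers of Lavaurs maps. We prove that the straightening of a finite tower which separates the critical points is unaffected by further Lavaurs maps. We also prove that, at finite towers and at infinite towers of bounded spread, a discontinuity requires an invariant line field at a finite level or a critical orbit in a Siegel disk. Enhanced straightening is therefore continuous at all such towers with geometrically finite levels. In every degree at least three, we construct one whose critical points are never separated.

## 1. Introduction

Let $f$ be a polynomial-like map of degree $d\ge2$ with filled Julia set $K(f)$. Douady and Hubbard [DH] proved that $f$ is conjugate near $K(f)$ to a polynomial, by a quasiconformal map whose dilatation vanishes on $K(f)$. When $K(f)$ is connected, this polynomial is unique up to affine conjugacy and is called the **straightening** of $f$.

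**Theorem A** ([DH]). *Straightening is continuous on the connectedness locus of every analytic family of degree two. In degree three it is not continuous in general.*

The discontinuity comes from parabolic implosion. High iterates of perturbations of $f$ can converge on a parabolic basin to a Lavaurs map, which pulls the dilatation outside $K(f)$ back into the basin. If two critical orbits lie in that basin, their relative position can change.

This suggests straightening $f$ together with its Lavaurs maps. These maps may have parabolic cycles of their own, and repeating the construction gives a **tower** $T$ of maps $F_0=f,F_1,F_2,\dots$, called its levels [E]. Pulling the dilatation back through all levels defines the **enhanced straightening** $\chi(T)$. The following questions are posed in [ND, item (v)].

1. Is $\chi$ always continuous on towers?
2. Are partial towers enough, provided their last maps separate the critical points?

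We answer the second question and a part of the first. Precise definitions, including those of weak and geometric convergence, are given in Section 2. A tower **separates the critical points** if every attracting cylinder left without a Lavaurs map contains at most one projected critical point. An infinite tower has **bounded spread** if, at infinitely many levels, the projected critical points in each cylinder have uniformly bounded differences in height.

**Theorem 1.1 (Limits of straightenings).** *Let $T$ be a finite tower or an infinite tower of bounded spread, and let $T_n\to T$ geometrically. Every subsequence of $\chi(T_n)$ has a further subsequence converging to a quasiconformal deformation of $\chi(T)$ supported on the grand orbits of*

* *the Julia sets of the finite levels, and*
* *the Siegel disks that capture a critical point.*

*In particular, if these Julia sets carry no invariant line field and no Siegel disk captures a critical point, then $\chi(T_n)\to\chi(T)$.*

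**Theorem 1.2 (Partial towers).** *Let $T$ be a finite tower that separates the critical points.*

1. *If $T'$ extends $T$, then $\chi(T')$ extends $\chi(T)$. In particular, the two towers straighten to the same polynomial.*
2. *The conclusions of Theorem 1.1 hold whenever $T_n\to T$ weakly, whatever further implosion takes place.*

Thus a separating partial tower is as good as a full one. The two remaining obstructions disappear under a condition on each level separately.

**Theorem 1.3 (Continuity).** *Let $T$ be a finite tower or an infinite tower of bounded spread, all of whose levels are geometrically finite. If $T_n\to T$ geometrically, then $\chi(T_n)\to\chi(T)$.*

No dynamical condition is imposed on the towers $T_n$. Moreover, the infinite case of Theorem 1.3 does not reduce to Theorem 1.2.

**Theorem 1.4 (Non-separating towers).** *For every $d\ge3$ there is an infinite tower of degree $d$ with bounded spread, geometrically finite levels and no escaping critical point, such that no finite truncation separates the critical points.*

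We do not settle the first question in full. Line fields at finite levels, Siegel captures and infinite towers of unbounded spread remain untreated. The first two difficulties are already present for maps without parabolic cycles. The proposed proof of the absence of invariant line fields for rational maps [YCZ] would remove the first at level zero; it is not used here.

The discontinuity in Theorem A is widespread. Inou [I] established it for the renormalization maps of Inou and Kiwi [IK], and Inou and Mukherjee [IM] found it in antiholomorphic families. Lavaurs maps and horn maps are developed in [L, D, S, BE]. Towers were introduced by Epstein [E], whose rigidity theory for infinite towers is the closest antecedent of Section 4.

As in [DH], a limit of straightenings is a quasiconformal deformation of $\chi(T)$. We test this deformation against quadratic differentials, using Thurston's push-forward method. Separated cylinders and Siegel disks without critical orbits contribute nothing, for the same reason as for rational maps [MS].

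The main difficulty is the set of points that lie in parabolic basins at every level. We show that the push-forward to such a level loses a definite amount of mass. A degree bound prevents the mass from collecting near clusters of critical values. Near an end of a cylinder, the push-forward of a differential decays exponentially, whereas the push-forward of its modulus decays at most polynomially. This forces cancellation.

Section 2 defines towers and their straightening. Section 3 treats terminal basins and Siegel disks, and Section 4 treats the residual set. Theorems 1.1 and 1.2 are proved in Section 5, and Theorems 1.3 and 1.4 in Section 6.

For a quadratic differential $q$, we write $|q|$ for the associated measure and $\|q\|$ for its total mass. If $p$ is a holomorphic covering and $q$ is holomorphic and integrable, then $p_*q$ is holomorphic, and

$$|p_*q|\le p_*|q|,\qquad \int (p^*\nu)\,q=\int\nu\,p_*q \tag{1.1}$$

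for every bounded Beltrami differential $\nu$.

## 2. Towers of a polynomial-like map

In this section, we define towers, classify their orbits, and construct the enhanced straightening.

As in the proof of the straightening theorem, we extend $f$ to a proper quasiregular map of $\mathbb C$ of degree $d$. The extension is holomorphic near $K(f)$ and near infinity, where $f(z)=z^d+O(z^{d-2})$, and all orbits outside $K(f)$ tend to infinity. It is part of the data, so we need not assume that $K(f)$ is connected. Let $\mu_f$ be the $f$-invariant Beltrami coefficient that vanishes on $K(f)$ and near infinity.

### 2.1. The levels

Let $X$ be a finite union of spheres and let $W\subset X$ be open. A nowhere locally constant holomorphic map $F:W\to X$ without removable singularities is of **finite type** if its set $S(F)$ of singular values is finite. We exclude maps with an iterate that is an automorphism of one of the spheres; by Lemma 2.2, these will not arise.

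Suppose that $F$ has a parabolic cycle. Each cycle of attracting petals has a quotient cylinder $A\cong\mathbb C/\mathbb Z$ and a projection $\phi$ from its basin onto $A$, with $\phi\circ F=\phi$. On each component of the basin, $\phi$ lifts to a Fatou coordinate with values in $\mathbb C$.

Each cycle of repelling petals, of period $p$, has a cylinder $R\cong\mathbb C/\mathbb Z$. The inverse Fatou coordinate $\psi$ extends from a left half-plane by the relation $\psi(w+1)=F^p(\psi(w))$, as far as the iterates are defined. We use the following standard facts [E, BE, S].

**(P1)** The map $\phi$ is a covering over $A\setminus\phi(S(F))$, and the basin of $A$ contains a singular value.

**(P2)** The map $\psi$ is a covering over the complement of the closure of the singular orbits.

**(P3)** Near each end of $R$, the map $\psi$ takes values in a single parabolic basin, and $\phi\circ\psi(w)=w+c+o(1)$. The horn maps induced by $\phi\circ\psi$ are of finite type. Their singular values lie among the points of $\phi(S(F))$ and the ends.

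These facts also apply to $f$, which is quasiconformally conjugate to a polynomial. In that case $\psi$ is only quasiregular away from $\psi^{-1}(K(f))$.

Set $F_0=f$, $X_0=W_0=\widehat{\mathbb C}$ and $X_0^*=\mathbb C$. Given $F_k:W_k\to X_k$, match some of its attracting cylinders with distinct repelling cylinders by translations, called **transits**. The unmatched attracting cylinders are **terminal**.

Let $B_k$ be the union of the matched basins. Let $X_{k+1}^*$ be the union of the matched repelling cylinders, and let $X_{k+1}$ be its compactification by the ends. Composing $\phi$ with the transits gives a surjection $\pi_k:B_k\to X_{k+1}^*$. Define

$$F_{k+1}([w])=\pi_k(\psi_k(w))\qquad\text{when }\psi_k(w)\in B_k,$$

and extend it to the ends where possible. Its domain is $W_{k+1}$.

A **tower** is a finite or infinite sequence of such choices. At the last level of a finite tower, $B_k=\emptyset$. A tower $T'$ **extends** $T$ if it has the same map $f$ and contains all transits of $T$.

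Let $V_0$ be the set of finite critical values of $f$, and put $V_{k+1}=\pi_k(V_k\cap B_k)$. Then $\#V_k\le d-1$. The singular values of $F_k$ and $\pi_{k-1}$ in $X_k^*$ belong to $V_k$. An infinite tower has **bounded spread** if there is $H$ such that, for infinitely many $k$,

$$|\operatorname{Im}(v-v')|\le H\quad\text{whenever }v,v'\in V_k\text{ lie in the same cylinder.}\tag{2.1}$$

### 2.2. Destinations

Let $Y_k$ be the set of points of $X_k^*\setminus B_k$ whose $F_k$-orbit is defined for all time. We move a point $x\in X_k^*$ by the following rule.

* If $x\in B_k$, apply $\pi_k$.
* If $x\in Y_k$, stop.
* If $x\in W_k\setminus(B_k\cup Y_k)$, apply $F_k$.
* If $x=[w]\notin W_k$, pass to $\psi_{k-1}(w)$, using any lift $w$ in the domain of $\psi_{k-1}$.

The last two steps lead to points outside the matched basins. Hence either $x$ moves upward forever, or it stops at a point of some $Y_j$. In the first case $x$ is **residual**. In the second, the $F_j$-grand orbit of the stopping point is the **destination** of $x$.

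**Lemma 2.1.** *The destination is independent of the choices of lifts. Destinations, and the property of being residual, are preserved by the maps $F_k$, $\pi_k$ and $[w]\mapsto\psi_k(w)$.*

*Proof.* Two lifts give points on one $F_{k-1}$-orbit. These points either both lie in $Y_{k-1}$ or leave $W_{k-1}$ at the same point. Independence follows by induction on $k$.

Invariance under $\pi_k$ is part of the rule. So is invariance under $F_k$ outside $B_k$, while on $B_k$ it follows from $\pi_k\circ F_k=\pi_k$. Invariance under $\psi_k$ is part of the rule outside $W_{k+1}$. On $W_{k+1}$ it follows from the definition of $F_{k+1}$. ∎

A point is **escaping**, **attracting**, **terminal** or **Siegel** if its destination lies, respectively, in $\mathbb C\setminus K(f)$, in another attracting basin, in the basin of a terminal cylinder, or in the grand orbit of a Siegel disk. By Lemma 2.1, each of these four sets is open. A Siegel disk **captures** a critical point of $f$ if its grand orbit contains the destination of that point. Let $K(T)$ be the set of non-escaping points of $\mathbb C$.

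We denote the remainder of $Y_k$ by $J_k$ and call it the **Julia set of level $k$**. By the classification of Fatou components in [E], it consists of Julia points of $F_k$, together with preimages of Herman rings should there be any. We do not use this classification. An **invariant line field** on $J_k$ is a non-zero bounded $F_k$-invariant Beltrami differential supported on $J_k$.

Let $O_k\subset X_k^*$ be the open set of points that escape without moving upward. Thus $O_0=\mathbb C\setminus K(f)$, and

$$O_{k+1}=\bigcup_{n\ge0}F_{k+1}^{-n}(O'_{k+1}),\qquad O'_{k+1}=\{[w]\mid\psi_k(w)\in O_k\}\subset X_{k+1}\setminus W_{k+1}.$$

**Lemma 2.2.** *For $k\ge1$, the set $O'_k$ meets every sphere of $X_k$. For all $k$, we have $\partial W_k\cup\partial B_k\subset\overline{O_k}$. If a domain avoids $O_k$ and contains a point whose $F_k$-orbit is defined for all time, then all iterates of $F_k$ are defined on it and form a normal family.*

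*Proof.* Suppose that $O_k$ meets every sphere of $X_k$ and that $\partial W_k\subset\overline{O_k}$. This holds for $k=0$.

Let $D$ be a domain as in the statement. Each successive image of $D$ meets $W_k$ and avoids $\overline{O_k}$, so it lies in $W_k$. Normality follows from Montel's theorem. If $D$ meets $B_k$, then $D\subset B_k$, because a parabolic basin is a union of Fatou components. Hence $\partial B_k\subset\overline{O_k}$, which gives $\partial W_{k+1}\subset\overline{O'_{k+1}}$.

If a repelling petal avoided $O_k$, all iterates would be defined on it. Then $\psi_k$ would be a non-constant holomorphic map of $\mathbb C$ omitting an open set. This is impossible, so $O'_{k+1}$ meets every sphere. ∎

### 2.3. Straightening and convergence

A **word** of $T$ is a map from an open subset of $\mathbb C$ to $\mathbb C$ obtained by composing maps $F_k$, $\pi_k$ and branches of $[w]\mapsto\psi_k(w)$. The words include $f$ and the Lavaurs maps of all levels.

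A Beltrami coefficient $\mu$ on $\mathbb C$ is **invariant** if every word preserves it. It then extends to all levels, invariantly under the three kinds of maps. Indeed, pull $\mu$ back by any composition leading from $X_k^*$ to $\mathbb C$. The result does not depend on the composition, since its pullback by the surjection $\pi_{k-1}\circ\cdots\circ\pi_0$ is $\mu$.

Suppose also that $\mu$ has compact support. Let $h(z)=z+O(1/z)$ solve its Beltrami equation. Then $h\circ f\circ h^{-1}$ is a monic centered polynomial. Level by level, $h$ induces quasiconformal maps of the cylinders and conjugates the transits to translations. We denote the resulting tower by $h_*T$.

Define $\mu_T$ to be $\mu_f$ on $Y_0$, and zero on the other sets $Y_k$ and on the residual set. Pull it back to the remaining points by the rule of Subsection 2.2. The proof of Lemma 2.1 shows that $\mu_T$ is well defined and invariant. We set

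$$\chi(T)=h_*T,\qquad\text{where }\mu_h=\mu_T.$$

For a tower without transits, this is the straightening of [DH].

Consider the following conditions on towers $T_n$ over maps $f_n$.

**(C0)** The maps $f_n$ converge uniformly to $f$ on $\widehat{\mathbb C}$ and are holomorphic outside a fixed disk. Moreover, $\sup_n\|\mu_{f_n}\|_\infty<1$, and $\mu_{f_n}\to\mu_f$ almost everywhere outside $K(f)$.

**(C1)** On each compact subset of its domain, every word of $T$ is a uniform limit of words of $T_n$.

**(C2)** Every compact set of attracting points of $\mathbb C$ lies in $K(T_n)$ for large $n$.

**(C3)** The same holds for compact sets of terminal points.

We say that $T_n\to T$ **weakly** if (C0)–(C2) hold, and **geometrically** if (C3) holds too. Condition (C0) is obtained by choosing the extensions continuously, as in [DH]. Condition (C3) says that no implosion occurs beyond that recorded in $T$. Both (C2) and (C3) hold if $K(T_n)\to K(T)$ and $\partial K(T_n)\to\partial K(T)$ in the Hausdorff metric.

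Convergence of straightened towers is understood in the sense of (C1). In particular, it includes convergence of the polynomials.

## 3. Terminal basins and Siegel disks

In this section and the next, $T$ is a tower over a polynomial $P$. We fix an escaping point $a\in\mathbb C$ and consider

$$q_a=\frac{dz^2}{z-a}.$$

This differential is integrable on $K(P)$.

Let $Z$ be a terminal cylinder or a Siegel disk of some level. Let $\Omega_Z\subset\bigsqcup_jX_j^*$ be the open set of points whose destination lies in the basin of $Z$, or in the grand orbit of $Z$, respectively.

If $Z$ is a cylinder, applying $\phi$ to the destination gives a holomorphic map $\Pi:\Omega_Z\to Z$. The images of the critical points of $P$ are the **marked points** of $Z$. The tower **separates the critical points** if each terminal cylinder has at most one marked point. We use the same definition for towers over $f$.

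If $Z$ is a Siegel disk, we mark only its center. In both cases, $Z^\times$ denotes the complement of the marked points in $Z$.

**Lemma 3.1.** *Let $Z$ be a terminal cylinder, or a Siegel disk that captures no critical point. Every component $G$ of $\Omega_Z$ admits a holomorphic map $\Pi_G:G\to Z$ that is a covering over $Z^\times$ and preserves all invariant Beltrami differentials.*

*Proof.* For a cylinder we take $\Pi_G=\Pi|_G$. We argue by induction on the number of steps that the rule takes from a point $x\in G\subset X_j^*$. Note that $\Omega_Z$ avoids every $\overline{O_k}$, and hence every $\partial W_k$ and $\partial B_k$.

If $x\in Y_j$, Lemma 2.2 shows that $G$ is a Fatou component with any ends removed. For a cylinder, apply (P1). For a Siegel disk, take an iterate of $F_j$ mapping $G$ to $Z$. The only singular orbits that can meet $Z$ are those of ends. They are finite, so they can meet $Z$ only at its center.

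Suppose that the first step is $\pi_j$ or $F_j$, and that it leads to the component $G'$. Then $G$ is a component of the preimage of $G'$. Any singular value in $G'$ has the destination of a critical point, so $\Pi_{G'}$ sends it to a marked point. Composing with $\Pi_{G'}$ gives the required map.

Finally, suppose that the first step sends $x=[w]$ to $\psi_{j-1}(w)\in G'$. Let $\widetilde G$ be the component of $\psi_{j-1}^{-1}(G')$ containing $w$. A boundary point of $\widetilde G$ corresponds to an $F_{j-1}$-orbit that meets $\partial G'$ or $\partial W_{j-1}$. It therefore does not project into $\Omega_Z$. Thus $\widetilde G$ is a component of the lift of $G$.

The closure of the singular orbits of $F_{j-1}$ meets $G'$ only above marked points. By (P2), the map $\Pi_{G'}\circ\psi_{j-1}$ on $\widetilde G$ is a covering over $Z^\times$.

For a cylinder, this map descends to $\Pi|_G$. For a Siegel disk, the projection $\widetilde G\to G$ is injective. Otherwise $\widetilde G$ would be invariant under a non-zero integer translation. Then $G'$ would be periodic and would contain a backward orbit of its return map converging to a parabolic point. This cannot happen in a Siegel disk. ∎

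**Proposition 3.2.** *Let $Z$ be a terminal cylinder with at most one marked point, or a Siegel disk that captures no critical point. For every bounded invariant Beltrami differential $\nu$,*

$$\int_{\Omega_Z\cap\mathbb C}\nu\,q_a=0.$$

*Proof.* Let $G$ be a component of $\Omega_Z\cap\mathbb C$. The differential $u=(\Pi_G)_*q_a$ is integrable and holomorphic on $Z^\times$. By (1.1), the integral over $G$ equals $\int_Z\nu u$.

If $Z$ is a cylinder, then $u$ has at most three poles on the sphere, all simple. Hence $u=0$.

If $Z$ is a Siegel disk with linearizing coordinate $\zeta$, then $u=\sum_{n\ge-1}u_n\zeta^n\,d\zeta^2$. Invariance under an irrational rotation gives $\nu=\kappa(|\zeta|)\,\zeta/\bar\zeta$. Only a term with $n=-2$ could contribute to the integral over a circle, so the integral vanishes. ∎

## 4. The residual set

In this section, we prove the corresponding statement for points that move upward forever.

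**Proposition 4.1.** *Suppose that $T$ is infinite and has bounded spread. If $\nu$ is a bounded invariant Beltrami differential supported on the residual set, then $\int\nu\,q_a=0$.*

Set $q_0=q_a$ and $q_{k+1}=(\pi_k)_*(q_k|_{B_k})$. The norms $\|q_k\|$, $k\ge1$, are finite and non-increasing, and

$$\Big|\int\nu\,q_a\Big|=\Big|\int\nu\,q_k\Big|\le\|\nu\|_\infty\|q_k\|.\tag{4.1}$$

The point $a$ moves upward only finitely many times. Hence, for large $k$, the differential $q_k$ is rational, with at most simple poles at $V_k$ and at the ends. We shall show that $\|q_k\|\to0$.

### 4.1. A degree bound

For $D\subset X_k^*$, let $n(D)$ count, with multiplicity, the critical points $c$ such that $\pi_{k-1}\circ\cdots\circ\pi_0(P(c))$ is defined and lies in $D$. Thus $n(D)\le d-1$.

**Lemma 4.2.** *Let $D\subset X_k^*$ be a simply connected domain.*

1. *Every component of $F_k^{-1}(D)$ is simply connected and maps properly onto $D$ with degree at most $2^{n(D)}$.*
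2. *If $k\ge1$, every component $G$ of $\pi_{k-1}^{-1}(D)$ is simply connected and maps properly onto $D$ with degree at most $2^{n(D)-n(G)}$.*

*Proof.* Both maps are coverings over $D\setminus V_k$. Replacing $D$ by a relatively compact Jordan subdomain containing $D\cap V_k$ therefore changes neither the degrees nor the topology of the components. Statement (1) holds for the polynomial $F_0$. Assume it at level $k$, and let $D\Subset X_{k+1}^*$ be a Jordan domain.

Take $x$ in a component $G$ of $\pi_k^{-1}(D)$. Let $G_i$ be the component containing $F_k^i(x)$. For large $i$, it lies in an attracting petal and $\pi_k$ is injective on it. The points $F_k^i(x)$ are distinct and have the same projection. Hence the sequence $G_i$ is not eventually periodic, and its terms are pairwise disjoint. It follows that

$$\sum_{i\ge0}n(G_i)\le n(D).$$

Applying (1) backward along this sequence proves (2) at level $k+1$.

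Now let $[w]\in F_{k+1}^{-1}(D)$. For large $l$, let $G_{-l}$ be the component of $\pi_k^{-1}(D)$ containing $\psi_k(w-l)$. The degrees of $\pi_k$ on these components are non-decreasing in $l$ and bounded. Hence $F_k^p:G_{-l-1}\to G_{-l}$ is conformal for all large $l$. The same holds for a slightly larger Jordan domain.

The corresponding inverse branches omit $O_k$ and the parabolic point. By the theorems of Montel and Hurwitz, they converge locally uniformly to that point. Thus $\overline{G_{-l}}$ lies in the repelling petal for large $l$.

Since $G_{-l}$ is not periodic, it projects injectively to the repelling cylinder. Its image is the component of $F_{k+1}^{-1}(D)$ containing $[w]$. This proves (1) at level $k+1$. ∎

**Lemma 4.3.** *As $\delta\to0$, we have $|q_k|(B(x,\delta))\to0$, uniformly in $k\ge1$ and $x\in X_k^*$.*

*Proof.* Put $\Phi=\pi_{k-1}\circ\cdots\circ\pi_0$. By Lemma 4.2, each component $G$ of $\Phi^{-1}(B(x,1/4))$ is simply connected and has degree at most $2^{d-1}$. It contains at most $2^{d-1}$ components $L$ of $\Phi^{-1}(\overline{B(x,\delta)})$. Pulling back the extremal metric of the round annulus gives

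$$\operatorname{mod}(G\setminus L)\ge\frac{2^{1-d}}{2\pi}\log\frac1{4\delta}.$$

The area–modulus inequality [M, Appendix B] states that

$$\operatorname{area}(L)\le\frac{\operatorname{area}(G)}{1+4\pi\operatorname{mod}(G\setminus L)}.$$

The sets $G$ are disjoint and lie in $K(P)$. Therefore the area of $\Phi^{-1}(B(x,\delta))$ tends to zero uniformly. The lemma follows from (1.1) and the integrability of $q_a$ on $K(P)$. ∎

### 4.2. Loss of mass

Let $\sigma_k=(\pi_{k-1})_*\big(|q_{k-1}|\big|_{B_{k-1}}\big)$. Then $|q_k|\le\sigma_k$, and for every measurable set $E$,

$$\|q_{k-1}\|-\|q_k\|\ge\sigma_k(E)-|q_k|(E).\tag{4.2}$$

On each cylinder we also regard $\sigma_k$ as a periodic measure on $\mathbb C$.

**Lemma 4.4.** *There is $C=C(d)$ such that, for all large $k$,*

$$\sigma_k(B(x,2r))\le C\,\sigma_k(B(x,r))$$

*whenever $B(x,4r)\subset\mathbb C$ contains no lift of a point of $V_k$.*

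*Proof.* On $B(x,4r)$, we have $\sigma_k=\sum_g|g^*q_{k-1}|$, where $g$ runs over the inverse branches of $\pi_{k-1}$. Each $g$ inverts a Fatou coordinate, so it is univalent even when $r$ is large. Its image contains no pole of $q_{k-1}$. It suffices to estimate each non-zero term.

Choose a coordinate that puts one pole at infinity. Then

$$g^*q_{k-1}=c\,(g')^2\,\frac{\prod_i(g-a_i)}{\prod_j(g-b_j)}\,dw^2,$$

with at most $d$ factors in each product. By the Koebe theorems, $|g'|$ and each $|g-b_j|$ vary by a bounded factor on $B(x,2r)$. On the same disk, $|g(w)-g(w')|$ is comparable to $|g'(x)||w-w'|$.

Let $w_i$ minimize $|g-a_i|$ on $\overline{B(x,2r)}$. Then

$$|g(w)-a_i|\ge\max\Big\{|g(w_i)-a_i|,\ \tfrac12|g(w)-g(w_i)|\Big\}.$$

Hence, outside $B(w_i,r/2d)$, the factor $|g-a_i|$ is comparable to its supremum on $B(x,2r)$. These exceptional disks cover less than half of $B(x,r)$. On the remainder, the density of $|g^*q_{k-1}|$ is comparable to its supremum on $B(x,2r)$. ∎

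*Proof of Proposition 4.1.* Suppose that $\|q_k\|\to m>0$. Consider the large levels $k$ satisfying (2.1), and normalize the cylinders so that $V_k\subset\{|\operatorname{Im}w|\le H\}$. All constants below are independent of $k$.

Above height $H$, the coefficient of $q_k$ is a power series in $\zeta=e^{2\pi iw}$ without constant term. The circular means of its modulus divided by $|\zeta|$ increase with $|\zeta|$. The lower end is analogous, so

$$|q_k|\big(\{|\operatorname{Im}w|>H+y\}\big)\le e^{-2\pi y}\|q_k\|,\qquad y\ge0.\tag{4.3}$$

By Lemma 4.3, choose $\delta<1/4$ such that the $\delta$-neighborhood of $V_k$ has $|q_k|$-mass at most $m/4$. Then the set

$$\{w\mid|\operatorname{Im}w|\le H+1,\ \operatorname{dist}(w,V_k)\ge\delta\}$$

has mass at least $m/2$. Put $r=\delta/8d$. There are at most $d-1$ cylinders, so this set contains a point $x$ with

$$\sigma_k(B(x,r))\ge|q_k|(B(x,r))\ge c_1>0.$$

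Within horizontal distance $\delta/2$ of $x$, there is a vertical line at distance at least $4r$ from all lifts of $V_k$. Move from $x$ to this line, follow it to height $H+3$, and then move horizontally to $i(H+3)$. A bounded number of applications of Lemma 4.4 along this path gives

$$\sigma_k\big(B(i(H+3),r)\big)\ge c_2>0.$$

Next apply the lemma to the disks $B(is,(s-H)/4)$, multiplying $s-H$ by at most $5/4$ at each step. We reach any large height $y$ in $O(\log y)$ steps. A further $O(\log y)$ halvings reduce the radius below $1/4$. For $D_y=B(iy,1/4)$, we obtain

$$\sigma_k(D_y)\ge c_3\,y^{-N}$$

with constants $c_3,N>0$. By (4.2) and (4.3),

$$\|q_{k-1}\|-\|q_k\|\ge c_3\,y^{-N}-e^{-2\pi(y-H-1)}\|q_1\|.$$

Fix $y$ so large that the right-hand side is positive. The norms then decrease by a fixed amount infinitely often, a contradiction. Hence $m=0$, and (4.1) proves the proposition. ∎

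## 5. Limits of straightenings

In this section, we integrate the preceding infinitesimal statements and deduce the first two theorems.

**Proposition 5.1.** *Let $S$ be a tower over a monic centered polynomial. Let $\nu$ be an invariant Beltrami coefficient supported on the union of*

* *the sets $\Omega_Z$ considered in Proposition 3.2, and*
* *the residual set, if $S$ is infinite and has bounded spread.*

*If $\theta(z)=z+O(1/z)$ has dilatation $\nu$, then $\theta_*S=S$.*

*Proof.* For $0\le t\le1$, let $\theta_t$ be the normalized solution for $t\nu$. Destinations, captures and the numbers of marked points are topological invariants. Bounded spread is preserved because the induced maps of cylinders are uniformly quasiconformal. Thus the hypotheses hold for every tower $(\theta_t)_*S$.

The differential

$$\nu_t=\left(\frac{\nu}{1-t^2|\nu|^2}\,\frac{\partial\theta_t}{\overline{\partial\theta_t}}\right)\circ\theta_t^{-1}$$

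is invariant under that tower. For an escaping point $a$, the variation formula [A] and Propositions 3.2 and 4.1 give

$$\frac{d}{dt}\theta_t(a)=-\frac1\pi\int\frac{\nu_t(z)}{z-\theta_t(a)}\,dx\,dy=0.$$

Hence $\theta$ fixes all escaping points of $\mathbb C$. In particular, $S$ and $\theta_*S$ have the same polynomial.

Suppose that the two towers agree up to level $k$, and that the induced map on $X_k$ fixes all escaping points. By Lemma 2.2, the escaping points form a non-empty open subset of each matched repelling cylinder. Its preimage under the transit consists of projections of escaping points of $B_k$. The maps induced by $\theta$ therefore preserve both cylinders and fix these two open sets pointwise.

Thus each transit agrees with its conjugate on an open set, and hence everywhere. This completes the induction. ∎

*Proof of Theorem 1.1.* Let $h$ and $h_n$ be the normalized solutions for $\mu_T$ and $\mu_{T_n}$, and put $S=\chi(T)$. By (C0), every subsequence of $h_n$ has a further subsequence converging uniformly to a normalized quasiconformal map $h'$. Denote its dilatation by $\mu'$.

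For each word $g$ of $T$, condition (C1) shows that $h'\circ g\circ h'^{-1}$ is a limit of holomorphic words of $\chi(T_n)$. Hence $\mu'$ is invariant, and $\chi(T_n)\to h'_*T$ along the subsequence.

Each compact subset of $\mathbb C\setminus K(f)$ avoids $K(f_n)$ for large $n$. By (C0) and the convergence theorem for dilatations [LV, Chapter IV, §5], we have $\mu'=\mu_f$ outside $K(f)$. Invariance gives $\mu'=\mu_T$ on the whole escaping set. By (C2) and (C3), both coefficients vanish on the attracting and terminal sets.

Let $\theta=h'\circ h^{-1}$. Its dilatation is $S$-invariant and splits as $\nu'+\nu''$, with disjoint invariant supports. Here $\nu'$ is supported on the points destined for the sets $J_k$ or for capturing Siegel disks. The coefficient $\nu''$ is supported on the other Siegel points and on the residual set.

Write $\theta=\theta''\circ\theta'$, where $\theta'$ is the normalized solution for $\nu'$. Proposition 5.1 applies to $\theta''$ and the tower $\theta'_*S$. Therefore

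$$h'_*T=\theta_*S=\theta'_*S,$$

which is the first assertion. Under the additional hypotheses, $\nu'=0$. Every subsequence then has a further subsequence converging to $S$, so $\chi(T_n)\to S$. ∎

*Proof of Theorem 1.2.* For (2), repeat the preceding proof without (C3). The coefficient $\nu''$ may now be non-zero on the terminal set. Since $T$ separates the critical points, Proposition 5.1 still applies.

For (1), every word of $T$ is a word of $T'$, so $\mu_{T'}$ is $T$-invariant. We use primes for the levels of $T'$. Each $W_k$ is a union of components of $W'_k$. Hence an $F_k$-orbit that converges to a parabolic cycle of $F'_k$ converges to a parabolic cycle of $F_k$.

It follows that every non-terminal point of $Y_k$ belongs to $Y'_k$. The coefficients $\mu_T$ and $\mu_{T'}$ agree at these points. By invariance, they agree outside the terminal set of $T$.

Let $h$ and $h'$ be their normalized solutions. Proposition 5.1, applied to $h'\circ h^{-1}$, gives $h'_*T=\chi(T)$. Thus $\chi(T')=h'_*T'$ extends $\chi(T)$. ∎

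## 6. Geometrically finite levels and non-separating towers

In this section, we verify the hypotheses of Theorem 1.1 for geometrically finite levels and construct the examples.

A level $F_k$ is **geometrically finite** if each singular orbit is eventually periodic, converges to an attracting or parabolic cycle, or leaves $\overline{W_k}$. At level zero, infinity counts as an attracting fixed point.

*Proof of Theorem 1.3.* We use the classical density argument. Quasiconformal maps preserve null sets, so we may estimate areas for $\chi(T)$ in place of $T$. Let $Y\subset Y_k$ be the set of points outside all attracting and parabolic basins. It suffices to prove that $Y$ has zero area. Then there are no Siegel disks and no line fields on $J_k$, and Theorem 1.1 applies.

Let $\Sigma$ be the closure of the singular orbits of $F_k$, a countable compact set. Take $x\in Y$ that is not eventually periodic. Its orbit cannot accumulate in an attracting or parabolic basin, or at a point whose orbit leaves $\overline{W_k}$.

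If all its limit points belonged to $\Sigma$, they would form a finite subset of $W_k$, and the orbit would converge to a cycle. An orbit cannot converge to a repelling cycle without landing on it. The same holds for an irrationally indifferent cycle, by a theorem of Pérez-Marco [PM]. Thus $x$ would lie in an attracting or parabolic basin, a contradiction. Hence $F_k^{n_i}(x)\to y\notin\Sigma$ along a subsequence.

Choose a simply connected domain $D\ni y$ that avoids $\Sigma$ and compactly contains a disk $D'\subset O_k$ whose preimages of different orders are disjoint. For $k=0$, take a small disk near infinity. For $k\ge1$, take $D'\subset O'_k$, using Lemma 2.2.

Let $g_i$ be the branch of $F_k^{-n_i}$ on $D$ that sends $F_k^{n_i}(x)$ to $x$. In a fixed coordinate, these branches are locally uniformly bounded. The sets $g_i(D')$ are disjoint and avoid $Y$. By the Koebe theorem, they contain round disks whose radii tend to zero and are at least a fixed multiple of their distances from $x$.

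Thus $x$ is not a density point of $Y$. There are only countably many eventually periodic points, so $Y$ has zero area. ∎

*Proof of Theorem 1.4.* Put $m=d-1$, $\omega=e^{2\pi i/m}$ and

$$F_0(z)=\omega z+z^d.$$

We construct levels such that $X_k$ is a single sphere with a coordinate $\zeta$ satisfying the following conditions.

* The map $F_k$ fixes $0$ and $\infty$, commutes with $\zeta\mapsto\omega\zeta$, and has $F_k'(0)=\omega$.
* The set $V_k$ consists of $m$ distinct points $\omega^jv_k$.

Both conditions hold for $k=0$. Assume them at level $k$, and put $G=\omega^{-1}F_k$. This finite type map is tangent to the identity at $0$. By symmetry, its number of attracting petals there is a multiple of $m$. By (P1), the basin of each petal contains a point of $V_k$. Hence there are exactly $m$ petals, and each of their basins contains exactly one such point.

The map $F_k$ permutes the petals cyclically. It therefore has one attracting and one repelling cylinder at $0$, obtained as quotients of petals by $F_k^m=G^m$. On both cylinders, $G$ acts as translation by $1/m$. Consequently,

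$$\phi(\omega^{-1}\zeta)=\phi(G(\zeta))=\phi(\zeta)+\frac1m,$$

so $V_k$ projects to $m$ distinct points of equal height.

Match the two cylinders by a translation. The resulting map $F_{k+1}$ fixes both ends and commutes with $w\mapsto w+1/m$. In the coordinate $\zeta=e^{2\pi iw}$, changing the transit multiplies $F_{k+1}'(0)$ by an arbitrary non-zero constant. Choose it so that $F_{k+1}'(0)=\omega$. This completes the induction.

Every level is geometrically finite, all critical points are residual, and (2.1) holds with $H=0$. Each finite truncation has a terminal cylinder with $d-1\ge2$ marked points. ∎
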